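# On the Freezing Time of Hegselmann–Krause Dynamics in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hegselmann–Krause (HK) model is a standard model of opinion formation, and how long it takes to freeze is a long-standing question. For $n$ scalar opinions the time is $O(n^3)$. For vector opinions, however, the best bound has been $O(n^4)$ since 2015. In this paper, we show that the quartic bound is not tight: the model freezes in $O(n^{7/2})$ steps in every dimension. We obtain more in two situations. First, the cubic bound extends to every dimension when the communication graph stays connected. Second, when the opinions lie in a ball whose radius is a fixed multiple (at least two) of the confidence bound, the worst-case freezing time over all dimensions is exactly $\Theta(n^2)$. The main tool is a Lyapunov-type function that sums distances between agents, including agents that do not interact.

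**Keywords:** Opinion dynamics; bounded confidence; convergence time; Lyapunov functions.

## 1 Introduction

In the HK model [1], each of $n$ agents holds an opinion in $\mathbb R^d$. At every step, each agent adopts the average of all opinions within distance one of its own. Every trajectory becomes constant, or *freezes*, after finitely many steps. Bounding their number is difficult because the communication graph depends on the state.

For $d=1$, the bound $O(n^3)$ was proved in [2,3] by following an extreme agent. That argument uses the fact that an isolated cluster on the line stays isolated. For $d\ge2$, an isolated cluster can be reached again, so other methods were needed. The bounds obtained were $O(n^{10}d^2)$ [2], then $O(n^8)$ [4], and finally Martinsson's $O(n^4)$ [5]. To our knowledge, the last has not been improved, even in the plane. Quadratic lower bounds were given in [2,6], using configurations of diameter of order $n$.

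**Table 1.** Bounds on the freezing time that hold uniformly in the dimension.

| Setting | Earlier bound | This paper |
|---|---|---|
| Arbitrary initial opinions | $O(n^4)$ [5] | $O(n^{7/2})$ |
| Graph connected until freezing | $O(n^4)$ [5] | $O(n^3)$ |
| Opinions in a ball of fixed radius $R\ge2$ | $O(n^4)$ [5] | $\Theta(n^2)$ |

This paper makes three contributions (cf. Table 1): 1) it lowers the general exponent from $4$ to $7/2$; 2) it extends the cubic bound to every dimension for trajectories that stay connected; 3) it determines the exact dimension-free order for bounded opinion spaces. We do not determine the exact exponent for unrestricted initial opinions.

The general idea of a length as a Lyapunov function is one that Gao and Wang [7] used to synchronize chains of pulse-coupled oscillators. They replaced the shortest arc containing the phases by a *sum of distances*. The sum includes a link between the two ends of the chain, although these do not interact. It cannot increase, because length gained by one link is lost by another.

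In the HK model, the convex hull plays the role of the containing arc, and it stops shrinking when isolated clusters occupy its extreme points. Our function is also a sum of distances with non-interacting links. It differs from that of [7] in two respects: 1) there is no fixed chain, so we link all pairs and weight them by local densities; 2) the weights vary in time, so our function decreases only up to an error, whose total we bound.

We also draw on other earlier ideas. The total weight $W$ below is, up to sign and a constant, the energy of [8], and Lemma 4 refines the spectral step of [5]. Degree-weighted second moments are standard when degrees do not change [9]. Localizing an energy and bounding its flux by its dissipation is familiar from extended gradient systems [10]. Averaging a one-center estimate over the configuration itself is the device behind interaction Morawetz inequalities [11]. Our example starts from Kurz's dumbbell [12].

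Section 2 fixes notation, and Section 3 gives the model and its basic properties. Section 4 contains the main results, Section 5 the matching example, and Section 6 the conclusions. Two auxiliary lemmas are proved in the appendices.

## 2 Preliminaries

### 2.1 Basic Notation

The Euclidean norm and inner product are $|\cdot|$ and $\langle\cdot,\cdot\rangle$, and $(r)_+=\max\{r,0\}$. The closed unit ball is $\mathbb B$. We omit the time index $t$ when possible, and a superscript $+$ denotes the value at time $t+1$.

### 2.2 Communication Graph

For opinions $x_1,\dots,x_n\in\mathbb R^d$, put $a_{ij}=|x_i-x_j|^2$. Write $i\sim j$ if $a_{ij}\le1$, so that $i\sim i$. Let $\mathcal N_i=\{j:j\sim i\}$ and $n_i=|\mathcal N_i|$. The symbol $\sum_{i\sim j}$ always denotes a sum over **ordered** pairs that are adjacent **at time $t$**, including pairs with $i=j$.

**Definition 1.** A connected component is *complete* if all its agents are mutually adjacent, and *incomplete* otherwise. The union of the incomplete components is denoted by $\mathcal A$. An *isolated cluster* is a component whose agents all have the same opinion.

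## 3 Problem Statement

### 3.1 System Description

The HK dynamics is

$$x_i^+=\frac1{n_i}\sum_{j\in\mathcal N_i}x_j,\qquad i=1,\dots,n. \tag{1}$$

The *freezing time* $T$ is the first $t$ with $x(t+1)=x(t)$. Put $v_i=x_i^+-x_i$. Since $|v_i|\le1$, we have $|x_i^+-x_j^+|\le3$ whenever $i\sim j$.

### 3.2 Weights and Dynamical Properties

Define the weight of agent $i$ and the total weight by

$$\rho_i=\sum_{j=1}^n(1-a_{ij})_+\in[1,n],\qquad W=\sum_i\rho_i\le n^2 .$$

We also use

$$E=\sum_{i\sim j}a_{ij},\qquad K=\sum_{i\sim j}|v_i+v_j|^2,\qquad V_i=\sum_{j\in\mathcal N_i}|x_j-x_i^+|^2,\qquad V=\sum_iV_i .$$

Changes of the graph are recorded by

$$s_{ij}=(1-a_{ij}^+)_+-\mathbf 1_{\{i\sim j\}}(1-a_{ij}^+)\ge0,\qquad S=\sum_{i,j}s_{ij}.$$

Expanding the squares in $V_i$ gives

$$V=\sum_in_i\big(|x_i|^2-|x_i^+|^2\big). \tag{2}$$

Since $|y-z|^2+|y'-z|^2\ge|y-y'|^2/2$, we also have

$$V_i>\tfrac12\quad\text{if }\mathcal N_i\text{ contains two non-adjacent agents.} \tag{3}$$

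**Proposition 1.** The dynamics (1) has the following properties.

1) The convex hull of the opinions never grows. There are at most $n-1$ times at which some complete component contains two distinct opinions. In particular, there are at most $n-1$ times $t<T$ with $\mathcal A=\emptyset$.

2) The agents can be partitioned into groups that never interact, each of initial diameter less than its number of agents.

3) For all real numbers $g_1,\dots,g_n$,

$$\sum_{i\sim j}g_i(a_{ij}-a_{ij}^+)=\sum_{i\sim j}g_i|v_i+v_j|^2+\sum_{i\sim j}(g_i-g_j)\langle v_i+v_j,\,x_i^+-x_j^+\rangle. \tag{4}$$

4) We have $W^+-W=K+S$, and

$$\sum_{t\ge0}(K+S)\le n^2,\qquad \sum_{i\sim j}a_{ij}^+\le E,\qquad 4\sum_i|v_i|^2\le K. \tag{5}$$

*Proof:* For 1), each new opinion is a convex combination of old ones. Equal opinions stay equal, and a complete component collapses to a point in one step. So the number of distinct opinions never increases, and it drops at each of the times in question. If $\mathcal A=\emptyset$ and no component contains two distinct opinions, the state is frozen.

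For 2), start from singletons and repeatedly unite two groups whose convex hulls are within distance one. The diameter of the union is at most the sum of the two diameters plus one. By induction, a group of $k$ agents has diameter at most $k-1$. The final hulls are more than one apart. Each group therefore evolves inside its own hull.

For 3), the points $x_i$ and $x_i+2v_i$ are equally far from the centroid $x_i^+$ of $\mathcal N_i$. Hence

$$\sum_{j\in\mathcal N_i}a_{ij}=\sum_{j\in\mathcal N_i}|x_i+2v_i-x_j|^2=\sum_{j\in\mathcal N_i}\big|(x_i^+-x_j^+)+(v_i+v_j)\big|^2 .$$

Expand the last square, multiply by $g_i$, and sum over $i$. The inner product is antisymmetric in $(i,j)$, so its coefficient $2g_i$ may be replaced by $g_i-g_j$.

For 4), taking $g_i=1$ in (4) gives $\sum_{i\sim j}a^+_{ij}=E-K$. Thus

$$W^+=\sum_{i\sim j}(1-a_{ij}^+)+S=W+K+S.$$

The first two inequalities in (5) follow. The third comes from the terms $i=j$ of $K$. ∎

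We will use (4) in the following form, which follows from (5) and the Cauchy–Schwarz inequality. If $g_i\le A$ for all $i$, and $|g_i-g_j|\le B$ whenever $i\sim j$, then

$$\sum_{i\sim j}g_i(a_{ij}-a_{ij}^+)\le AK+B\sqrt{KE}. \tag{6}$$

## 4 Freezing Time of the HK Dynamics

We measure distance with a smoothed norm:

$$\varphi(y)=|y|-\ln(1+|y|),\qquad y\in\mathbb R^d .$$

This function is even and $C^2$, with $0\le\varphi(y)\le|y|$ and $\nabla\varphi(y)=y/(1+|y|)$. Its Hessian satisfies

$$(1+|y|)^{-2}I\preceq\nabla^2\varphi(y)\preceq(1+|y|)^{-1}I. \tag{7}$$

Our Lyapunov-type function is the weighted total length of all links:

$$L=\frac1W\sum_{i,b}\rho_i\rho_b\,\varphi(x_i-x_b). \tag{8}$$

Its decrease is governed by the share of the weight carried by incomplete components,

$$\theta=\frac1{W^+}\sum_{b\in\mathcal A}\rho_b^+,$$

where $\mathcal A$ is taken at time $t$.

### 4.1 Freezing Time from Arbitrary Initial Opinions

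**Lemma 1.** If all opinions lie in $R\mathbb B$, then $0\le L\le2Rn^2$ and

$$L^+-L\le-\frac{\theta}{288}+2\eta,\qquad\text{where }\ \eta=(2R+60n)(K+S)+\tfrac72\sqrt{KE}. \tag{9}$$

*Proof:* The bounds on $L$ follow from $0\le\varphi(x_i-x_b)\le2R$. To prove (9), we first consider the links to one fixed point $z\in R\mathbb B$. Put

$$f=\varphi(\cdot-z),\qquad h_i=\frac1{1+|x_i-z|},\qquad U(z)=\sum_i\rho_if(x_i),\qquad U^+(z)=\sum_i\rho_i^+f(x_i^+).$$

If $|y-x_i|\le1$, then $h_i/2\le(1+|y-z|)^{-1}\le2h_i$. So $h_j\le2h_i$ for $i\sim j$, and (7) gives

$$\tfrac14h_i^2I\preceq\nabla^2f\preceq2h_iI\quad\text{on }x_i+\mathbb B. \tag{10}$$

By the definition of $s_{ij}$,

$$U^+(z)-U(z)=\sum_{i,j}s_{ij}f(x_i^+)+I_1+I_2+I_3,$$

where

$$I_1=\sum_{i\sim j}\big(f(x_i^+)-f(x_j)\big),\qquad I_2=\sum_{i\sim j}(a_{ij}-a_{ij}^+)f(x_i^+),\qquad I_3=\sum_{i\sim j}a_{ij}\big(f(x_i)-f(x_i^+)\big).$$

In $I_1$ we used $\sum_{i\sim j}f(x_i)=\sum_{i\sim j}f(x_j)$. The sum involving $s_{ij}$ is at most $2RS$. We treat the other terms in turn.

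**Term $I_1$.** Expand $f(x_j)$ around $x_i^+$. The linear terms cancel on summing over $j\in\mathcal N_i$, which expresses that length gained by some links is lost by others. Both $x_j$ and $x_i^+$ lie in $x_i+\mathbb B$, so (10) yields

$$I_1\le-\tfrac18\sum_ih_i^2V_i .$$

**Term $I_2$.** Apply (6) with $g_i=f(x_i^+)$. Since $f$ is $1$-Lipschitz,

$$I_2\le2RK+3\sqrt{KE}.$$

**Term $I_3$.** Convexity gives $f(x_i)-f(x_i^+)\le-\langle\nabla f(x_i),v_i\rangle$. Symmetrizing in $(i,j)$, we obtain

$$I_3\le-\frac12\sum_{i\sim j}a_{ij}\Big(\langle\nabla f(x_i),v_i+v_j\rangle+\langle\nabla f(x_j)-\nabla f(x_i),v_j\rangle\Big).$$

Here $a_{ij}\le1$ and $|\nabla f|\le1$, while $|\nabla f(x_j)-\nabla f(x_i)|\le2h_j$ by (10). Therefore

$$\begin{aligned}
I_3&\le\tfrac12\sqrt{KE}+\sum_{i\sim j}a_{ij}h_j|v_j|\\
&\le\tfrac12\sqrt{KE}+\tfrac1{960}\sum_{i\sim j}h_j^2a_{ij}+240\,n\sum_j|v_j|^2\\
&\le\tfrac12\sqrt{KE}+\tfrac1{16}\sum_ih_i^2V_i+60\,nK .
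\end{aligned}$$

The last step uses (5) and Lemma 3 in Appendix A.

Adding these estimates gives, for every $z\in R\mathbb B$,

$$U^+(z)-U(z)\le\eta-\tfrac1{16}\sum_ih_i^2V_i. \tag{11}$$

Next, let $b\in\mathcal A$. We claim that $V_i>1/2$ for some $i\sim b$. If $\mathcal N_b$ is the whole component of $b$, take $i=b$ in (3). Otherwise some agent $l$ is at graph distance two from $b$, and we take a common neighbor $i$ of $b$ and $l$. For $z=x_b^+$, we have $|x_i-z|\le2$ and hence $h_i\ge1/3$. So

$$U^+(x_b^+)-U(x_b^+)\le\eta-\tfrac1{288}\qquad\text{for }b\in\mathcal A. \tag{12}$$

Finally, we sum over the centers. Since $\varphi$ is even, $\sum_b\rho_bU^+(x_b)=\sum_b\rho_b^+U(x_b^+)$. Together with (11) and (12), this gives

$$\begin{aligned}
W^+L^+-WL&=\sum_b\rho_b\big(U^+(x_b)-U(x_b)\big)+\sum_b\rho_b^+\big(U^+(x_b^+)-U(x_b^+)\big)\\
&\le(W+W^+)\eta-\tfrac1{288}W^+\theta .
\end{aligned}$$

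Dividing by $W^+$ and using $W\le W^+$ and $L\ge0$ proves (9). ∎

The next lemma controls the accumulated error.

**Lemma 2.** If the initial opinions lie in $R\mathbb B$ with $R\ge1$, then

$$\sum_{t\ge0}V\le900R^2n^2,\qquad\sum_{t\ge0}\sqrt{KE}\le147Rn^2 .$$

*Proof:* Put $\bar x_{ij}=(x_i+x_j)/2$ and

$$F_{ij}=\tfrac12\big(|x_i|^2+|x_j|^2\big)=|\bar x_{ij}|^2+\tfrac14a_{ij},\qquad Q=\sum_{i,j}(1-a_{ij})_+\Big(F_{ij}-\frac{1+a_{ij}}8\Big).$$

Then $-n^2/4\le Q\le R^2n^2$. We drop the subscripts $ij$ below. Observe that

$$(1-a)\Big(F-\frac{1+a}8\Big)=F-aF+\frac{a^2-1}8 .$$

The terms $s_{ij}$ contribute at most $R^2S$ to $Q^+$, and $\sum_{i\sim j}(F^+-F)=-V$ by (2). Hence

$$Q^+-Q\le R^2S-V+\sum_{i\sim j}\Big(aF-a^+F^+-\frac{a^2-(a^+)^2}8\Big).$$

Since $F=|\bar x|^2+a/4$, the last summand equals

$$(a-a^+)\frac{F+F^+}2+\frac{a+a^+}2\big(|\bar x|^2-|\bar x^+|^2\big). \tag{13}$$

By symmetry, the first terms in (13) sum to $\sum_{i\sim j}g_i(a-a^+)$ with $g_i=(|x_i|^2+|x_i^+|^2)/2$. We have $g_i\le R^2$, and $|g_i-g_j|\le4R$ for $i\sim j$. By (6), this sum is at most $R^2K+4R\sqrt{KE}$.

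For the second terms, use $|\bar x|^2-|\bar x^+|^2\le R|v_i+v_j|$ and $a+a^+\le\sqrt a+3\sqrt{a^+}$. By (5) and the Cauchy–Schwarz inequality, they sum to at most $2R\sqrt{KE}$.

Lemma 3 gives $E\le24V$, so $6R\sqrt{KE}\le V/2+432R^2K$. Consequently,

$$Q^+-Q\le-\tfrac12V+433R^2(K+S).$$

Summing over time and using (5), we get $\sum_tV\le(868R^2+\tfrac12)n^2\le900R^2n^2$. It follows that

$$\sum_t\sqrt{KE}\le\Big(\sum_tK\Big)^{1/2}\Big(24\sum_tV\Big)^{1/2}\le147Rn^2 .\qquad∎$$

We can now prove the general bound.

**Theorem 1.** In every dimension and from all initial opinions, the HK dynamics with $n$ agents satisfies
$$T\le2400\,n^{7/2}.$$

*Proof:* By statement 2) of Proposition 1, it suffices to treat a single group. After a translation, we may take $R=n$. Summing (9) over time and applying (5) and Lemma 2 gives

$$\sum_{t\ge0}\theta\le288\,(2+124+1029)\,n^3\le4\cdot10^5\,n^3. \tag{14}$$

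Consider a time at which there is an incomplete component $\mathcal C$, and put $W_{\mathcal C}=\sum_{i\in\mathcal C}\rho_i$. Taking $g$ in (4) to be the indicator of $\mathcal C$ shows that

$$\sum_{i\in\mathcal C}\rho_i^+\ge\sum_{i\in\mathcal C}\sum_{j\in\mathcal N_i}(1-a_{ij}^+)\ge W_{\mathcal C}.$$

Thus $\theta\ge W_{\mathcal C}/n^2$. On the other hand, Lemma 4 in Appendix B gives $K\ge1/(14W_{\mathcal C})$. Hence

$$K\theta\ge\frac1{14n^2}\qquad\text{whenever }\mathcal A\ne\emptyset .$$

If $N$ is the number of such times, then (5) and (14) imply

$$\frac N{\sqrt{14}\,n}\le\sum_t\sqrt{K\theta}\le\big(n^2\cdot4\cdot10^5n^3\big)^{1/2}.$$

So $N\le2367\,n^{7/2}$. By statement 1) of Proposition 1, there are at most $n-1$ other times before freezing. ∎

**Remark 1.** The proof in [5] uses the energy alone, and its estimate is weakest when the moving components are heavy. These are the components on which $L$ decreases fastest. The two estimates balance at $W_{\mathcal C}\approx n^{3/2}$, which accounts for the exponent $7/2$.

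### 4.2 Freezing Time under Connectivity

**Corollary 1.** In every dimension, there are at most $4\cdot10^5n^3+n$ times at which no isolated cluster exists. In particular, $T=O(n^3)$ if the graph is connected at all times $t<T$.

*Proof:* Fix one of the groups from Proposition 1, and consider a time with no isolated cluster. If this group has a complete component, that component contains two distinct opinions. This happens at most $n-1$ times. At every other such time the group has $\theta=1$, and (14) bounds the number of these times. For the last claim, a connected graph has an isolated cluster only at consensus, which is frozen. ∎

### 4.3 Freezing Time on Bounded Opinion Spaces

The model is often posed on a fixed bounded opinion space with a fixed confidence bound. After rescaling, this means that $R$ does not grow with $n$. Let $T(n,R)$ be the largest freezing time over all dimensions and all initial opinions of $n$ agents in $R\mathbb B$.

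**Theorem 2.** For every $R\ge1$, we have $T(n,R)\le1800R^2n^2+n$. For every fixed $R\ge2$, we have $T(n,R)=\Theta(n^2)$.

*Proof:* If $\mathcal A\neq\emptyset$, then $V>1/2$ by (3). By Lemma 2, this happens at most $1800R^2n^2$ times. Statement 1) of Proposition 1 accounts for the remaining times. The lower bound is Proposition 2 in the next section. ∎

## 5 A Matching Example

The dumbbell of [12] consists of two heavy clusters joined by two single agents, and it lasts for order $n$ steps (see also [6]). We surround it with reserve agents that push the heavy clusters apart again. This is repeated order $n$ times.

**Proposition 2.** There is a constant $c>0$ such that $T(n,2)\ge cn^2$ for all sufficiently large $n$.

### 5.1 Initial Configuration

Fix a sufficiently small $\varepsilon>0$. Let $m\ge\varepsilon^{-2}$ be an integer, and put $J=\lfloor\varepsilon m\rfloor$. Constants in $O(\cdot)$ are independent of $\varepsilon$ and $m$.

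Take orthonormal vectors $e,u_0,\dots,u_{2J}$, and put $\alpha=\sqrt{0.8975}$. For $1\le k\le2J$, define unit vectors $p_k$ and numbers $c_k$ by

$$\begin{aligned}
p_k&=-0.1\,e+0.2\,u_{k-1}+\sqrt{0.95}\,u_k,& c_k&=0.035+0.2\alpha&&(k\text{ odd}),\\
p_k&=0.25\,e+0.2\,u_{k-1}+\alpha\,u_k,& c_k&=0.23&&(k\text{ even}).
\end{aligned}$$

The *offset* of an agent at $e/2+y/m$ is $y$, and we write $\xi=\langle y,e\rangle$. The initial configuration consists of:

- an *anchor* $H$ of $m$ agents with offset $y_H=0.85e+\alpha u_0$;
- a single *satellite* $Z$ with offset $y_Z=y_H-e$;
- for each $k$, one *reserve* at $e/2+(1+c_k/m)p_k$;
- the mirror images of all these agents under $x\mapsto-x$.

All opinions lie in $2\mathbb B$. The symmetry is preserved by (1), so we describe one side only.

Call an agent *central* if every coordinate of its offset is at most $2$ in absolute value. Then $|y|^2=O(\varepsilon m)$, and central agents are mutually adjacent. Consider a central agent with offset $y$. Its squared distances to the mirror image of a central agent with offset $y'$, and to an unmoved reserve $k$, are respectively

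$$1+\frac2m\big(\xi+\xi'+O(\varepsilon)\big)\qquad\text{and}\qquad1+\frac2m\big(c_k-\langle p_k,y\rangle+O(\varepsilon)\big). \tag{15}$$

Apart from central agents and unmoved reserves, each side will contain at most one *halfway* agent, located at $e/2+p_k/2+O(\varepsilon)$. It is adjacent to the central agents on its side.

No other adjacencies are possible. Indeed, $\langle p_k,e\rangle\ge-0.1$, and $-0.025\le\langle p_k,p_l\rangle\le0.2$ for $k\ne l$. So for $k\neq l$,

$$|p_k-p_l|^2\ge1.6,\qquad|p_k/2-p_l|^2\ge1.05 .$$

For agents on opposite sides, $|e+\lambda p_k+\lambda'p_l|^2\ge1.15$ for all $k,l$ and all $\lambda,\lambda'\in\{0,\frac12,1\}$ that are not both zero.

The anchor will always contain $m(1+O(\varepsilon))$ agents. Suppose a neighborhood consists of the anchor and at most three other agents, located at $e/2+w_r$. Then its average has offset

$$y_H+\sum_rw_r+O(\varepsilon). \tag{16}$$

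### 5.2 Evolution of the Configuration

*Proof of Proposition 2:* For odd $k$, say that the system is in *state $k$* if the following hold:

- reserves $1,\dots,k-1$ have merged with $H$, and the others have not moved;
- $H$ and $Z$ are central, and their $u_l$-coordinates vanish for $l\ge k$;
- $\xi_H=0.85+O(\varepsilon)$, $\langle y_H,u_{k-1}\rangle=\alpha+O(\varepsilon)$, and $y_Z=y_H-e+O(\varepsilon)$.

The system starts in state $1$. We show that for $k<2J$, state $k$ leads to state $k+2$ after at least $m/10$ steps.

**Waiting phase.** By (15), the only edges between distinct opinions initially join $H$ to $Z$, and $Z$ to its mirror image. While this holds, (1) and (16) give

$$y_H^+-y_H=\frac{-e+O(\varepsilon)}m,\qquad y_Z^+=y_H^+-e+O(\varepsilon).$$

Over at most $m$ such steps, the $u_{k-1}$-coordinate of $y_H$ stays $\alpha+O(\varepsilon)$. Therefore

$$\langle p_k,y_Z\rangle-c_k=0.1\,(0.65-\xi_H)+O(\varepsilon).$$

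The corresponding quantity for $H$ is smaller by $0.1+O(\varepsilon)$.

For $l>k$ and $y\in\{y_H,y_Z\}$, the product $\langle p_l,y\rangle$ depends only on $\xi$. For $\xi\in[-0.45,0.85]$, it is at most $0.2125$ when $l$ is even and at most $0.045$ when $l$ is odd. Both values are below $c_l$ by a fixed margin. Also, $\xi_Z<0<\xi_H+\xi_Z$ holds with a fixed margin while $\xi_H\ge0.6$.

The first change of the graph is thus an edge from $Z$ to reserve $k$. It appears at a time $\tau$ when $\xi_H=0.65+O(\varepsilon)$, after $(0.2+O(\varepsilon))m\ge m/10$ steps.

**Resetting phase.** Let $y_0=y_H(\tau)$. By (16), the next steps are as follows, with errors $O(\varepsilon)$.

| Time | $y_H$ | $y_Z$ | $(\xi_H,\xi_Z)$ | Additional edges |
|---|---|---|---|---|
| $\tau$ | $y_0$ | $y_0-e$ | $(0.65,-0.35)$ | $Z$ to $k$ |
| $\tau+1$ | $y_0$ | $y_0-e+p_k$ | $(0.65,-0.45)$ | $H,Z$ to $k$ |
| $\tau+2$ | $y_0+\frac12p_k$ | $y_H-e$ | $(0.60,-0.40)$ | $H$ to $k+1$ |
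| $\tau+3$ | $y_0+\frac12p_k+p_{k+1}$ | $y_0+\frac12p_k-e$ | $(0.85,-0.40)$ | $H,Z$ to $k+1$ |
| $\tau+4$ | $y_0+\frac12p_k+p_{k+1}$ | $y_H-e$ | $(0.85,-0.15)$ | none |

At time $\tau+1$, reserve $k$ is halfway and has the same neighborhood as $H$, so they merge at time $\tau+2$. At time $\tau+3$, reserve $k+1$ has offset $y_H+O(\varepsilon)$ and the same neighborhood as $H$, so they merge at time $\tau+4$.

We verify the edges using (15).

- In every row, $\xi_Z\le-0.15$ and $\xi_H+\xi_Z\ge0.2$. So the two sides are joined only through the satellites.
- At times $\tau$, $\tau+1$ and $\tau+2$, the pair $(\langle p_{k+1},y_H\rangle,\langle p_{k+1},y_Z\rangle)$ is within $0.001+O(\varepsilon)$ of $(0.162,-0.087)$, $(0.162,0.082)$ and $(0.247,-0.003)$, respectively. Only $0.247$ exceeds $c_{k+1}$.
- From time $\tau+3$, every central agent with a nonzero $u_{k+1}$-coordinate satisfies $\langle p_{k+2},y\rangle\le0.015+0.2\alpha+O(\varepsilon)<c_{k+2}$.
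- All other tests against unmoved reserves depend only on $\xi$ and were checked in the waiting phase.

The agents treated as central are indeed central. Their coordinates along $e,u_{k-1},u_k,u_{k+1}$ are bounded by the table. For $l<k-1$, no unmoved reserve has a nonzero $u_l$-coordinate, and averaging cannot increase the largest absolute value of this coordinate.

The errors do not accumulate between cycles. The value of $\xi_H(\tau)$ is fixed by the adjacency threshold, and the $u_{k+1}$-coordinate starts from exactly zero. The relation between $y_Z$ and $y_H$ is renewed by (16). Hence the system is in state $k+2$ at time $\tau+4$, with uniform constants.

There are $J$ cycles, so $T\ge Jm/10$. Given a large $n$, take $m=\lfloor n/4\rfloor$. The construction uses $2(m+1+2J)\le n$ agents. Place the others at $2u$, where $u$ is a unit vector in a new orthogonal direction. They never interact with the construction, and $T=\Omega(n^2)$. ∎

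**Remark 2.** The example uses dimension proportional to $n$. It shows that Theorem 2 is sharp as a dimension-free statement. It does not show sharpness in each fixed dimension.

## 6 Conclusions

A weighted sum of distances over all pairs of agents was used to bound the freezing time of the HK model. It gives $O(n^{7/2})$ in every dimension, and $O(n^3)$ when the graph stays connected. For opinions in a ball of fixed radius at least two, the worst case over all dimensions was shown to be $\Theta(n^2)$. Whether the cubic bound holds for all trajectories in dimension $d\ge2$ remains open. By (14), a group of agents that takes much longer must spend almost all of that time with almost all of its weight in isolated clusters.

## Appendix A: Lemma 3

**Lemma 3.** On each component, and hence on the whole graph, $E\le24V$. Moreover, if positive numbers $h_i$ satisfy $h_j\le2h_i$ whenever $i\sim j$, then

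$$\sum_{i\sim j}h_j^2a_{ij}\le60\sum_ih_i^2V_i .$$

*Proof:* Put $\sigma_i=\sqrt{V_i/n_i}$ and $q_{ij}=|x_j-x_i^+|^2+\sigma_i^2$, so that $\sum_{j\in\mathcal N_i}q_{ij}=2V_i$. We claim that

$$a_{ij}\le6(q_{ij}+q_{ji})\qquad\text{for }i\sim j. \tag{17}$$

This is clear if $q_{ij}+q_{ji}>1/3$, so assume otherwise. By symmetry, we may assume $n_j\ge n_i$.

By Markov's inequality, the set $\mathcal S=\{l\in\mathcal N_j:|x_l-x_j^+|\le\sqrt2\sigma_j\}$ has at least $n_j/2$ elements. Every $l\in\mathcal S$ satisfies

$$|x_l-x_i|\le\sqrt2\sigma_j+|x_j^+-x_i|\le\sqrt{3q_{ji}}\le1 .$$

So $\mathcal S\subset\mathcal N_i$ and $|\mathcal S|\ge n_i/2$. Hence some $l\in\mathcal S$ has $|x_l-x_i^+|\le\sqrt2\sigma_i$. Following the path $x_i,x_j^+,x_l,x_i^+,x_j$ and applying the Cauchy–Schwarz inequality, we get

$$|x_i-x_j|\le|x_i-x_j^+|+\sqrt2\sigma_j+\sqrt2\sigma_i+|x_i^+-x_j|\le\sqrt{6(q_{ij}+q_{ji})}.$$

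This proves (17). Summing it over a component gives the first assertion. For the second, multiply (17) by $h_j^2$, use $h_j^2q_{ij}\le4h_i^2q_{ij}$, and sum. The resulting constant is $6(8+2)=60$. ∎

## Appendix B: Lemma 4

**Lemma 4.** If $\mathcal C$ is an incomplete component and $W_{\mathcal C}=\sum_{i\in\mathcal C}\rho_i$, then $K\ge1/(14W_{\mathcal C})$.

*Proof:* A subscript $\mathcal C$ restricts a sum to $\mathcal C$. Let $D\ge2$ be the graph diameter of $\mathcal C$, and put $M=\sum_{i\in\mathcal C}n_i$.

The averaging matrix $P$ of $\mathcal C$ is self-adjoint for the inner product $(y,z)=\sum_{i\in\mathcal C}n_iy_iz_i$. Its spectrum lies in $[-1,1]$, and within $\mathcal C$,

$$\sum_{i\sim j}(y_i\pm y_j)^2=2\,(y,(I\pm P)y).$$

Apply this to each coordinate of $v=-(I-P)x$, and use (2) on $\mathcal C$. Summing over coordinates gives

$$K_{\mathcal C}=2\big(x,(I-P)^2(I+P)x\big),\qquad V_{\mathcal C}=\big(x,(I-P)(I+P)x\big).$$

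Hence $K_{\mathcal C}\ge2\gamma V_{\mathcal C}$, where $1-\gamma$ is the second largest eigenvalue of $P$.

We recall the standard bound $\gamma\ge1/(MD)$ [13]. Scale a corresponding eigenvector $y$ so that $\max_i|y_i|=1$. It is orthogonal to the constants, so it changes sign. It therefore varies by at least one along some path of at most $D$ edges. This gives $(y,(I-P)y)\ge1/D$, while $(y,y)\le M$.

Applying (3) to the interior vertices of a shortest path of length $D$ gives $V_{\mathcal C}\ge(D-1)/2\ge D/4$. By Lemma 3, $M=W_{\mathcal C}+E_{\mathcal C}\le W_{\mathcal C}+24V_{\mathcal C}$. Since $D\le|\mathcal C|\le W_{\mathcal C}$, we conclude that

$$\frac1K\le\frac1{K_{\mathcal C}}\le\frac{MD}{2V_{\mathcal C}}\le2W_{\mathcal C}+12D\le14W_{\mathcal C}.\qquad∎$$

## References

[1] R. Hegselmann and U. Krause. Opinion dynamics and bounded confidence: models, analysis and simulation. *Journal of Artificial Societies and Social Simulation*, 5(3), 2002.

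[2] A. Bhattacharyya, M. Braverman, B. Chazelle, and H. L. Nguyen. On the convergence of the Hegselmann–Krause system. *Proc. ITCS*, 2013. arXiv:1211.1909.

[3] S. Mohajer and B. Touri. On convergence rate of scalar Hegselmann–Krause dynamics. arXiv:1211.4189.

[4] S. R. Etesami and T. Başar. Game-theoretic analysis of the Hegselmann–Krause model for opinion dynamics in finite dimensions. *IEEE Transactions on Automatic Control*, 2015. arXiv:1412.6546.

[5] A. Martinsson. An improved energy argument for the Hegselmann–Krause model. arXiv:1501.02183.

[6] E. Wedin and P. Hegarty. A quadratic lower bound for the convergence rate in the one-dimensional Hegselmann–Krause bounded confidence dynamics. *Discrete & Computational Geometry*, 53(2):478–486, 2015.

[7] H. Gao and Y. Wang. On the global synchronization of pulse-coupled oscillators interacting on chain and directed tree graphs. *Automatica*, 2019. arXiv:1903.01651.

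[8] M. Roozbehani, A. Megretski, and E. Frazzoli. Lyapunov analysis of quadratically symmetric neighborhood consensus algorithms. *Proc. IEEE CDC*, 2008.

[9] A. Olshevsky and J. N. Tsitsiklis. Degree fluctuations and the convergence time of consensus algorithms. *IEEE Transactions on Automatic Control*, 2013.

[10] Th. Gallay and S. Slijepčević. Energy flow in formally gradient partial differential equations on unbounded domains. *Journal of Dynamics and Differential Equations*, 2001.

[11] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao. Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$. *Communications on Pure and Applied Mathematics*, 2004.

[12] S. Kurz. How long does it take to consensus in the Hegselmann–Krause model? *Proceedings in Applied Mathematics and Mechanics*, 2014.

[13] F. R. K. Chung. *Spectral Graph Theory*. American Mathematical Society, 1997.
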